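# Periodic real-time scheduling is PSPACE-complete on two processors, and fixed-priority analysis is Π₂ᵖ-complete on one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of several basic problems about independent preemptive real-time tasks. On two processors, feasibility of periodic tasks is PSPACE-complete, and so is their schedulability under global EDF or global fixed priorities. On one processor, fixed-priority schedulability is $\Pi_2^p$-complete, both for periodic tasks with offsets and for sporadic tasks with arbitrary deadlines. The partitioned versions of these two problems are $\Sigma_3^p$-complete. For tasks with offsets, the PSPACE and $\Pi_2^p$ lower bounds hold even if all periods but one are harmonic.

## 1. Introduction

A periodic task $(C,D,T,O)$ releases a job at each time $O+kT$, $k\ge0$. The job needs $C$ units of processing within its *window* $[O+kT,\,O+kT+D)$. All parameters are integers written in binary.

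Deadlines are *implicit* if $D=T$, *constrained* if $D\le T$, and *arbitrary* if unrestricted. A system is *synchronous* if all offsets $O$ are zero. A *sporadic* task may release jobs at any times at least $T$ apart. The *utilization* of a task is $C/T$. Periods are *harmonic* if they form a divisibility chain. We call them *almost harmonic* if this holds after deleting one task.

Deppert, Jansen and Klein [DJK] introduced fuzzy simultaneous congruences, motivated by worst-case response-time analysis, and solved the harmonic case in polynomial time. Related algorithms for harmonic tasks appear in [BMMW, DJ]. We ask how hard the underlying scheduling problems are without harmonicity.

### Best previous results

**Multiprocessors.** Leung and Merrill [LeM] proved in 1980 that periodic feasibility is coNP-hard. Lawler and Martel [LaM] reduced it to a finite problem of exponential size. On one processor it is strongly coNP-complete [BRH]. For synchronous systems, coNP-hardness was proved in [BCMM, ER10, EY15]. For global fixed-priority (FP) and earliest-deadline-first (EDF) scheduling, the exact tests simulate an exponentially long interval [CG, GM].

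To our knowledge, no lower bound beyond NP- or coNP-hardness was known for any of these problems. PSPACE-hardness was known in other settings: when the scheduler is part of the input [GGL], for tasks with precedence graphs [BM25], and for pinwheel scheduling [FK+].

**Fixed priorities on one processor.** Response-time computation and FP schedulability are NP-hard [ER08, EY17]. For sporadic tasks with constrained deadlines, schedulability is in NP. The two other classical cases were unclassified. With offsets, the problem is also coNP-hard [LW]. With arbitrary deadlines, the standard exact test takes exponential time [Leh].

**Partitioned fixed priorities.** Ekberg and Baruah [EB] placed the partitioned versions between $\Sigma_2^p$ and $\Sigma_3^p$. This gap is described as open in [HF+] (October 2026).

### New results

**Theorem 1.** For every $m\ge2$, feasibility of periodic tasks on $m$ identical processors is PSPACE-complete. Hardness holds for constrained deadlines under either of these restrictions:

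- (a) the periods are almost harmonic;
- (b) the system is synchronous.

**Theorem 2.** For every $m\ge2$, schedulability of periodic tasks under global EDF and under global FP is PSPACE-complete. Hardness holds for constrained deadlines, almost harmonic periods and deadline-monotonic priorities, regardless of tie-breaking.

**Theorem 3.** FP schedulability on one processor is $\Pi_2^p$-complete, and partitioned FP schedulability on any $m\ge2$ processors is $\Sigma_3^p$-complete, for each of these classes:

- (a) periodic tasks with implicit deadlines and rate-monotonic priorities;
- (b) sporadic, or synchronous periodic, tasks with arbitrary deadlines and deadline-monotonic priorities.

Hardness persists if the priorities may be chosen freely. On one processor, (a) holds for almost harmonic periods. If constrained deadlines are allowed in (a), the uniprocessor result also holds with total utilization below any fixed $\varepsilon>0$.

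Consequently, unless the polynomial hierarchy collapses, none of these problems reduces in polynomial time to the feasibility or infeasibility of an integer program.

### Method

Harmonic fuzzy congruences can isolate $2^n$ time points, one for each $y\in\{0,1\}^n$. One further congruence evaluates a subset-sum equation at all these points. The main work is to make the scheduler combine the results by alternating quantifiers.

Encoding subset sums as positions is familiar from compressed strings [BKL+, Loh]. Section 4 uses the standard idea of dual-rail logic. Perturbing periods to make them coprime, as in Section 7, follows [EY17].

## 2. Preliminaries and upper bounds

Time consists of unit slots. Preemption and migration are free. The jobs of a task run in release order, and a task uses at most one processor at a time. A system is *feasible* if some schedule meets all deadlines. For constrained deadlines, allowing preemption at real times changes nothing, by integrality of flows (see [BRH, BM12]).

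A *global* scheduler runs the $m$ pending tasks of highest priority. *Partitioned* schedulability asks for an assignment of tasks to processors such that each processor is schedulable. Rate-monotonic (RM) priorities favour smaller $T$, and deadline-monotonic (DM) priorities favour smaller $D$. We write $s^+=\max(s,0)$.

We use three standard facts about one processor.

**(F1)** [LL] Implicit-deadline tasks, periodic or sporadic, with total utilization at most $\ln 2$ meet all deadlines under RM.

**(F2)** [Leh] A sporadic or synchronous periodic system with utilization at most 1 is FP-schedulable if and only if the jobs released in the initial busy period of its synchronous periodic schedule meet their deadlines.

**(F3)** Suppose $0\le O_i<T_i$. Let $U_i=C_i/T_i$, and define for real $s$

$$n_i(s)=O_i+T_i\left\lceil \frac{s-O_i}{T_i}\right\rceil,\qquad \psi(s)=s-\sum_iU_i\,n_i(s).$$

In any work-conserving schedule, the idle time in $[0,t]$ is $\sum_iU_iO_i+\max_{0\le s\le t}\psi(s)$.

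Indeed, $\sum_iU_iO_i+\psi(s)$ equals $s$ minus the work released in $[0,s)$. This is a lower bound on the idle time. It is attained at the last $s\le t$ at which all previously released work is complete.

The upper bounds in our theorems are routine, and we include them for completeness. Let $P$ be the least common multiple of the periods.

**PSPACE.** A state consists of the backlog of each task and the current time, reduced modulo $P$ once it exceeds $O_{\max}$. Until a deadline is missed, a state has polynomially many bits. Simulate the scheduler, or guess a schedule slot by slot, for more steps than there are states. Savitch's theorem removes the nondeterminism.

**$\Pi_2^p$ and $\Sigma_3^p$.** By (F2) it suffices to treat periodic tasks. Reject if the utilization exceeds 1. For a job $J$ with window $[r,d)$, let $w(s,t)$ be the work released in $[s,t)$ by $J$ and the jobs that take precedence over it. Then $J$ misses its deadline if and only if, over the integers,

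$$\exists s\in[0,r]\ \ \forall t\in(s,d]:\quad w(s,t)>t-s .$$

If $J$ finishes at a time $t\le d$, the inequality fails at that $t$. If $J$ misses, take the last $s\le r$ at which all such work released earlier is complete.

Since $w(s,s+P)\le P$, a witness has $d<s+P$. By periodicity we may assume $s<O_{\max}+P$. So schedulability is in $\Pi_2^p$, and guessing a partition gives $\Sigma_3^p$.

## 3. Encoding circuits in the digits of time

**Lemma 4.** Given a Boolean circuit $\Psi(x)$, one can compute in polynomial time a nonnegative integer vector $a$ and an integer $b\ge1$ with the following property. For every $x$, the number of auxiliary 0/1 vectors $w$ with $a\cdot(x,w)=b$ is 1 if $\Psi$ accepts $x$, and 0 otherwise.

*Proof.* Use NAND gates. For a gate with inputs $u,v$, introduce bits $g,s$ and the equation $u+v+2g+s=3$. It has a unique solution, in which $g=\mathrm{NAND}(u,v)$. Add the equation that the output bit is 1. Every left side lies in $[0,5]$, so the equations combine into one as digits in base 6. ∎

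Given $a_1,\dots,a_n$ and a modulus $Q\ge3$, choose $l_j\in[Q,2Q)$ with $l_j\equiv a_j\pmod Q$. Choose a base $B>4Q$ with $B\equiv1\pmod Q$. Put

$$L_j=l_jB^{j-1},\qquad R=B^n,\qquad p(y)=\sum_{j=1}^n y_jL_j\quad(y\in\{0,1\}^n).$$

The numbers $p(y)$ are those in $[0,R)$ whose $j$-th digit in base $B$ is $0$ or $l_j$ for every $j$. Moreover,

$$p(y)\equiv a\cdot y,\qquad R\equiv1\pmod Q. \tag{1}$$

Each digit condition is the intersection of two cyclic remainder intervals modulo $B^j$. Adding the congruence $p\equiv b\pmod Q$, with $Q>b+\sum_j a_j$, therefore encodes subset sum. So the polynomial-time harmonic case of [DJK] already becomes NP-hard with one additional divisor.

## 4. A PSPACE-hard assignment problem

Call the nonnegative integers *cells*, and call the multiples of $Q$ *marks*.

A *family* is a tuple $(P,o,\ell,\theta)$ with $o\ge0$, $o+\ell\le P$ and $1\le\theta\le\ell$. Its *absorbers* are the intervals of cells $[kP+o,\,kP+o+\ell)$ for $k\ge0$, each with *capacity* $\theta$. An *assignment* of a set of marks sends each mark to an absorber containing it, without exceeding any capacity.

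A list of families $(P_h,o_h,\ell_h,\theta_h)$, $h=1,\dots,N$, is *nested* if

- $P_1\mid P_2\mid\dots\mid P_N$, and
- whenever absorbers of families $g<h$ meet, the first is contained in the second.

A finite set of cells is *$h$-closed* if every absorber of the families $1,\dots,h$ lies inside it or is disjoint from it.

Consider the following greedy process. In round $h$, each absorber of family $h$ deletes its first $\theta_h$ surviving marks, or all of them if there are fewer. Let $\sigma_h(I)$ be the number of marks in $I$ that survive round $h$, and let $\sigma_0(I)$ be the number of marks in $I$.

**Lemma 5.** For a nested list and an $N$-closed set $I$, the marks of $I$ have an assignment if and only if $\sigma_N(I)=0$.

*Proof.* If $\sigma_N(I)=0$, the process gives an assignment. Conversely, fix an assignment. We show by induction on $h$ that every $h$-closed $I'\subseteq I$ contains at least $\sigma_h(I')$ marks not assigned to the families $1,\dots,h$.

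This is clear for $h=0$. For $h\ge1$, split $I'$ into its absorbers of family $h$ and the remainder. Each part is $(h-1)$-closed. In the remainder, passing from $h-1$ to $h$ changes neither count. In an absorber, the number of unassigned marks drops by at most $\theta_h$, while the number of survivors changes from $s$ to $(s-\theta_h)^+$. This proves the step, and $h=N$ gives the lemma. ∎

**Lemma 6.** Given a quantified Boolean formula $\Phi$, one can compute in polynomial time a modulus $Q$, a nested list of $N$ families, and an interval $\mathcal R=[p_0,p_0+R)\subseteq[0,QR)$ with $P_N\mid R\mid p_0$, such that

$$\sigma_N(\mathcal R)=\begin{cases}1&\text{if $\Phi$ is true,}\\0&\text{otherwise.}\end{cases}$$

The number $\mu$ of marks in $\mathcal R$ and the total capacity $W$ of the absorbers in $\mathcal R$ satisfy $\mu\le W\le NR$.

*Proof.* Let $\Phi$ quantify $x_1,\dots,x_r$ in this order over a formula $\varphi$. Let $f_i$ be OR if $x_i$ is existential and AND if it is universal. Write $\mathrm{val}(x_1,\dots,x_i)$ for the truth value after fixing these variables.

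**The circuit.** Introduce bits $\alpha_i,\beta_i$, to be read as claimed values of the branches $x_i=0$ and $x_i=1$. Set $\gamma_0=1$. Set $\gamma_i=\alpha_i$ if $x_i=0$, and $\gamma_i=\beta_i$ otherwise. Let $\Psi$ accept when $\varphi(x)=\gamma_r$ and

$$f_i(\alpha_i,\beta_i)=\gamma_{i-1}\qquad(i=1,\dots,r). \tag{2}$$

Apply Lemma 4 to obtain an equation $a\cdot y=b$. Order its variables as

$$(y_n,\dots,y_1)=(\alpha_1,\beta_1,x_1,\ \dots,\ \alpha_r,\beta_r,x_r,\ w).$$

Put $Q=3+b+\sum_ja_j$, take $B,L_j,R$ from Section 3, and let $p_0=(Q-b)R$. By (1), the cell $p_0+p(y)$ is a mark exactly when $a\cdot y=b$.

**The families.** For $j=1,\dots,n$ in turn, append the following families of *level $j$*, all with period $B^j$.

1. Two families with first absorbers $[B^{j-1},L_j)$ and $[L_j+B^{j-1},B^j)$, each with capacity equal to its length.
2. If $y_j$ is one of the variables $x_i$, a family with first absorber $[0,B^j)$ and capacity 1.

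Every absorber of a lower level lies in an aligned block of length $B^{j-1}$, so the list is nested.

**The survivors.** A prefix $\pi=(y_n,\dots,y_{j+1})$ determines the block $p_0+\sum_{i>j}y_iL_i+[0,B^j)$. Let $V(\pi)$ count its survivors after the rounds of levels at most $j$. For a complete vector $y$, we have $V(y)=1$ if $a\cdot y=b$, and $V(y)=0$ otherwise.

The first two families of level $j$ delete all marks in the block outside the sub-blocks of $\pi0$ and $\pi1$. Hence

$$V(\pi)=\begin{cases}(V(\pi0)+V(\pi1)-1)^+&\text{if $y_j$ is some $x_i$,}\\ V(\pi0)+V(\pi1)&\text{otherwise.}\end{cases}$$

*Claim.* Let $\pi$ consist of the first $i$ triples. Then $V(\pi)=1$ if the first $i$ equations in (2) hold and $\gamma_i=\mathrm{val}(x_1,\dots,x_i)$. Otherwise $V(\pi)=0$.

For $i=r$ this is Lemma 4. Assume the claim for $i$, and let $\pi$ consist of $i-1$ triples. On bits, $(u+v-1)^+$ is AND. So $V(\pi\alpha_i\beta_i)$ is a bit, and it equals 1 exactly when the first $i$ equations hold and

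$$\alpha_i=\mathrm{val}(x_1,\dots,x_{i-1},0),\qquad \beta_i=\mathrm{val}(x_1,\dots,x_{i-1},1).$$

Only one pair $(\alpha_i,\beta_i)$ can qualify. For that pair, the $i$-th equation says $\gamma_{i-1}=\mathrm{val}(x_1,\dots,x_{i-1})$. Summing over the four pairs proves the claim for $i-1$.

The case $i=0$ gives the stated value of $\sigma_N(\mathcal R)$. Finally, each family has total capacity at most $R$ in $\mathcal R$, and level 1 alone has capacity at least $R(1-2/B)\ge R/2\ge\lceil R/Q\rceil\ge\mu$. ∎

PSPACE is closed under complement. So deciding whether the marks of $\mathcal R$ have an assignment is PSPACE-hard.

## 5. Two processors

Both reductions in this section start from the instance of Lemma 6. Cell $p$ becomes the time interval $[pG,(p+1)G)$ for a suitable $G$.

### 5.1 Feasibility: proof of Theorem 1(a)

Let $G=N+1$ and take the following tasks.

| Task | $C$ | $D$ | $T$ | $O$ |
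|---|---|---|---|---|
| background | $QG-1$ | $QG-1$ | $QG$ | $1$ |
| family $h$ | $\theta_h$ | $\ell_hG$ | $P_hG$ | $o_hG$ |
| test | $RG+\mu-W$ | $RG$ | $QRG$ | $p_0G$ |

By Lemma 6, all tasks satisfy $1\le C\le D\le T$. The periods other than $QG$ are harmonic. The jobs of the family tasks correspond to the absorbers. The background task must run in every slot except the first slot of each marked cell. Call these exceptional slots *holes*.

Suppose the system is feasible. In the first test window, the background task leaves $RG+\mu$ units of processor time. The test job and the absorber jobs in that window need exactly this much. Therefore two jobs run in each hole of the window, and at least one of them is an absorber job. Assign the mark to that absorber. A job of family $h$ runs in only $\theta_h$ slots, so no capacity is exceeded.

Conversely, suppose an assignment exists. Schedule $[0,QRG)$ as follows and repeat.

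- An absorber job of family $h$ runs in the holes assigned to it. It does its remaining work in slots $pG+h$, for cells $p$ of the absorber. There are enough of these because $\theta_h\le\ell_h$.
- The test job runs in every slot of its window except the $W-\mu$ non-hole slots used there by absorber jobs.

No two absorber jobs share a slot. Together with the background task, at most two jobs run in any slot, and every job receives its execution time.

So the system is feasible exactly when an assignment exists. For $m>2$, add $m-2$ tasks $(1,1,1,0)$. ∎

### 5.2 Global FP and EDF: proof of Theorem 2

Let $\Delta=3R+2$ and $G=(N+2)\Delta$. We add tasks in stages, in decreasing order of priority, so later stages do not affect earlier ones. Call a slot *full* if both processors are busy and *empty* if both are idle.

**Stage 0** has a *probe* task $(1,1,G,0)$ and a *marker* task $(1,1,QG,0)$. They create one full slot for each mark.

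**Stage $h$** has three tasks $Z_h,X_h,Y_h$, in this priority order, all with period $P_hG$. For an absorber of family $h$ with first cell $p$ and last cell $p'$, define

$$\text{body}=[pG,\ p'G+h\Delta),\qquad \text{tail}=[p'G+h\Delta,\ p'G+(h+1)\Delta).$$

Each of the three tasks has one job for this absorber.

- The window of $Y_h$ is the body together with the tail.
- The window of $X_h$ is the same without its last slot.
- The window of $Z_h$ is the first $\theta_h+1$ slots of the tail.

Because the list is nested, every window of an earlier stage that meets the cells of this absorber lies inside its body.

We define the execution times recursively, together with numbers $e_h$. For an absorber $A$ of family $h$, let

- $\lambda_h$ be the length of its body;
- $\kappa_h$ be the sum of $e_g$ over all absorbers of families $g<h$ inside $A$;
- $\omega_h$ be the total work of earlier-stage jobs inside $A$, excluding marker jobs.

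Since $P_g\mid P_h$ for $g<h$, these numbers do not depend on $A$. They are computable in polynomial time by counting the absorbers of each family in $A$. Set

$$C(Z_h)=\theta_h+1,\qquad C(X_h)=\lambda_h-\kappa_h+1,\qquad C(Y_h)=\lambda_h+\kappa_h-\omega_h+R+1,$$

$$e_h=\lambda_h-\kappa_h+\theta_h+1 .$$

**Lemma 7.** After stage $h$, all execution times are positive and all deadlines are met. The number of full slots in any $h$-closed set $I$ of cells is

$$\sigma_h(I)+\sum_{g\le h}e_g\cdot\#\{\text{absorbers of family $g$ in }I\}.$$

*Proof.* This holds for $h=0$. Outside the absorbers of family $h$, stage $h$ changes nothing. Splitting $I$ as in Lemma 5, it suffices to consider one such absorber $A$. We drop the subscript $h$ from its parameters.

Let $q$ be the number of marks in $A$ and let $s=\sigma_{h-1}(A)$. Then $0\le s\le q\le R$. By induction, the earlier stages execute $\omega+q$ units of work in the body and make $\kappa+s$ of its slots full. The body therefore has

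$$\lambda-\kappa-s\ \text{ non-full slots},\qquad \lambda+\kappa+s-\omega-q\ \text{ empty slots}.$$

Now $C(X_h)$ exceeds the first number by $s+1$. Also $C(Y_h)$ exceeds the second by $R+1+q-s$, which lies in $[R+1,2R+1]$. In particular, both execution times are positive.

So $X_h$ runs in every non-full slot of the body, $Y_h$ runs in every empty one, and neither finishes there. The whole body becomes full.

In the tail, $Z_h$ runs in the first $\theta+1$ slots and $X_h$ runs in the first $s+1$ slots. The job of $Y_h$ is pending throughout the first $R+1$ slots, and it finishes within $(R+1)+(2R+1)=\Delta$ slots. Thus all three deadlines are met, and exactly the first $\max(s,\theta)+1$ slots of the tail are full.

The number of full slots in $A$ is therefore

$$\lambda+\theta+1+(s-\theta)^+=\kappa+e_h+\sigma_h(A).\qquad ∎$$

Let $\kappa^*$ be the sum of $e_g$ over all absorbers in $\mathcal R$, where $g$ denotes the absorber's family. Add the lowest-priority test task

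$$(RG-\kappa^*,\ RG,\ QRG,\ p_0G).$$

By Lemma 7, its first window has $RG-\kappa^*-\sigma_N(\mathcal R)$ non-full slots. This number is positive because the last $\Delta$ slots are empty, so the execution time is positive too. The schedule of the other tasks repeats with period $QRG$. Hence the system is schedulable under our priority order exactly when $\sigma_N(\mathcal R)=0$. All periods except the marker's are harmonic.

It remains to compare this order with EDF and DM. Take two jobs with intersecting windows, other than a probe–marker pair. By construction, the job of higher priority has a strictly shorter window and a strictly earlier deadline. Simultaneous probe and marker jobs both run in any case. So EDF, DM and our order produce the same schedule up to the first deadline miss, regardless of tie-breaking.

For $m>2$, add $m-2$ tasks $(1,1,1,0)$. At most two other jobs can tie with them in any slot, so they always run and leave two processors for the rest. ∎

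## 6. Fixed priorities: proof of Theorem 3(a)

We treat the uniprocessor and partitioned problems together. Start from a formula

$$\exists z\in\{0,1\}^r\ \ \forall x\in\{0,1\}^\nu\ \ \exists v:\ \varphi(z,x,v).$$

Deciding its truth is $\Sigma_3^p$-complete, and $\Pi_2^p$-complete if $r=0$. Call $c\in\{0,1\}^r$ *good* if $\forall x\,\exists v\ \varphi(c,x,v)$. We may assume that $\varphi$ holds whenever $x=0$: add a universal variable, and make $\varphi$ true when that variable is 0.

### 6.1 Arithmetic form

Lemma 4 gives an equation $a'\cdot y=b'$ in $y=(z,x,v,w)\in\{0,1\}^n$. Let $q_1,\dots,q_r$ be the first $r$ odd primes, and put

$$S_0=1+2q_1\cdots q_r\Big(b'+\sum_ja'_j\Big),\qquad S=S_0q_1\cdots q_r,\qquad q_0=2^\nu S_0,\qquad Q=2^\nu S.$$

The moduli $2^\nu,S_0,q_1,\dots,q_r$ are pairwise coprime. By the Chinese remainder theorem, choose $a$ so that for all $y$,

$$a\cdot y\equiv a'\cdot y \pmod{S_0},\qquad a\cdot y\equiv\sum_i2^{i-1}x_i \pmod{2^\nu},\qquad a\cdot y\equiv z_i \pmod{q_i}\quad(1\le i\le r).$$

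Choose $k_0\in[0,Q)$ congruent to $-b'$ modulo $S_0$ and to $0$ modulo $Q/S_0$. For $c\in\{0,1\}^r$, set $c_0=0$ and define

$$g_c(t)=\sum_{i=0}^r3^i\big((c_i-t)\bmod q_i\big),\qquad d_c(k)=\min_y\ g_c(k_0+kS+a\cdot y).$$

Then $d_c(k)=0$ exactly when some $y$ satisfies $a'\cdot y=b'$, $z=c$ and $\sum_i2^{i-1}x_i\equiv-kS\pmod{2^\nu}$. Since $S$ is odd, $-kS$ runs through all residues modulo $2^\nu$. We obtain:

**(∗)** The function $d_c$ takes nonnegative integer values, has period $2^\nu$, and satisfies $d_c(0)=0$. It vanishes identically if and only if $c$ is good.

### 6.2 Harmonic tasks whose backlog vanishes at prescribed times

Fix $\varepsilon\le1/2$. Apply Section 3 to $a$ and $Q$, with $B>6nQ/\varepsilon$. Let $\Lambda_j=L_1+\dots+L_j$, so that $\Lambda_j<B^j$. Define $u_0=0$ and

$$\eta_j=(1-u_{j-1})L_j,\qquad u_j=u_{j-1}+\frac{\eta_j}{B^j},\qquad F_j(t)=t-\sum_{i\le j}\eta_i\left\lceil\frac{t-\Lambda_{i-1}}{B^i}\right\rceil .$$

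Inductively, $u_jB^j$ is an integer, $\eta_j$ is a positive integer, and $u_j\le\sum_{i\le j}l_i/B<\varepsilon/3$. Also,

$$F_j(t+B^j)=F_j(t)+(1-u_j)B^j. \tag{3}$$

**Lemma 8.** For every integer $t\le\Lambda_j$ we have $F_j(t)\le0$, with equality exactly on $\mathcal Z_j=\{\sum_{i\le j}y_iL_i:\ y_i\in\{0,1\}\}$.

*Proof.* For $j=0$ we have $F_0(t)=t$ and $\mathcal Z_0=\{0\}$. For $j\ge1$ there are three ranges.

- If $\Lambda_{j-1}<t\le\Lambda_j$, the last ceiling is 1. By (3), $F_j(t)=F_{j-1}(t)-\eta_j=F_{j-1}(t-L_j)$. This is at most 0, with equality exactly on $L_j+\mathcal Z_{j-1}$. That set lies in this range because $L_j>\Lambda_{j-1}$.
- If $\Lambda_{j-1}-B^j<t\le\Lambda_{j-1}$, the last ceiling is 0. So $F_j(t)=F_{j-1}(t)\le0$, with equality exactly on $\mathcal Z_{j-1}$.
- For smaller $t$, adding a positive multiple of $B^j$ reaches the second range and strictly increases $F_j$. So $F_j(t)<0$. ∎

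### 6.3 One processor

Let $\Omega=\sum_{i=0}^r3^i$, $\Gamma=2\Omega R$ and $G=\Gamma+\Omega$. The set $\mathcal H_c$ consists of the following implicit-deadline tasks.

| Task | $C$ | $T$ | $O$ |
|---|---|---|---|
| digit task $j=1,\dots,n$ | $\Gamma\eta_j$ | $GB^j$ | $G\Lambda_{j-1}$ |
| congruence task $i=0,\dots,r$ | $3^iq_i$ | $Gq_i$ | $Gc_i$ |

Its utilization is $\Omega/G+\Gamma u_n/G<2\varepsilon/3\le1/3$. By (F1) it is RM-schedulable. The remaining fraction of the processor is $\rho=\Gamma(1-u_n)/G>2/3$.

Add a *victim* task with

$$T=D=GSR,\qquad C=\rho T=\Gamma S(1-u_n)R,\qquad O=t_0:=G(k_0R+\Lambda_n).$$

It has the longest period, and hence the lowest RM priority. Write $t_k=t_0+kT$, and let $\psi_c$ be the function of (F3) for $\mathcal H_c$.

**Lemma 9.** There is a polynomial-time computable number $M$, independent of $c$ and $k$, such that for all $k\ge0$,

$$\max_{s\le t_k}\psi_c(s)=M+kC-d_c(k).$$

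The maximum is attained at some $s\ge0$.

*Proof.* All releases are at multiples of $G$. So $\psi_c$ increases on each interval $(G(t-1),Gt]$, and it suffices to consider $s=Gt$ with $t$ an integer.

Congruence task $i$ has utilization $3^i/G$, and its next release is $n_i(Gt)=G\big(t+((c_i-t)\bmod q_i)\big)$. Hence

$$\psi_c(Gt)=\Gamma F_n(t)-g_c(t)-M_0,$$

where $M_0$ is the sum of $U_jO_j$ over the digit tasks. Write $t=(k_0+kS)R+t'$ with $t'\le\Lambda_n$. By (1) and (3),

$$\psi_c(Gt)=M+kC+\Gamma F_n(t')-g_c(k_0+kS+t'),\qquad M=\Gamma k_0(1-u_n)R-M_0 .$$

We have $0\le g_c<\Omega Q<\Gamma$, and $F_n$ is integer-valued on integers. By Lemma 8 the maximum is therefore attained at some $t'=p(y)\ge0$. Since $p(y)\equiv a\cdot y\pmod Q$, the formula follows. ∎

By (F3), the tasks of $\mathcal H_c$ leave exactly

$$C+d_c(k)-d_c(k+1)$$

idle units in $[t_k,t_{k+1})$. So the victim meets all deadlines exactly when $d_c(k+1)\le d_c(k)$ for all $k\ge0$. By (∗), this holds exactly when $c$ is good.

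Taking $r=0$ proves $\Pi_2^p$-hardness. In that case all periods except $Gq_0$ are harmonic.

**Free priorities.** Every period in $\mathcal H_c$ is at most $GR$, and $C>2GR$ because $S\ge3$. A victim job would therefore block any lower-priority task for an entire window. So the victim must come last, and its available time does not depend on the order within $\mathcal H_c$.

**Small utilization.** Multiply the victim's period by $B$ and keep its deadline. Its $k$-th window becomes $[t_{kB},t_{kB+1})$. Since $B\equiv1\pmod{2^\nu}$, the conditions on $d_c$ are unchanged. The total utilization is now below $2\varepsilon/3+1/B<\varepsilon$.

### 6.4 Partitioning

Take the digit tasks, the victim, congruence task 0, and both versions ($c_i=0$ and $c_i=1$) of each congruence task $i\ge1$. Add an implicit-deadline *ballast* task with offset 0, period $T^*=GQ$ and execution time $C^*=Q(G-\Omega+1)$.

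The total utilization is exactly 2, so each processor in a valid partition has utilization exactly 1. The tasks sharing a processor with the ballast thus have total utilization

$$\frac{\Omega-1}{G}=\sum_{i=1}^r\frac{3^i}{G}.$$

The victim and each digit task have utilization at least $2\Omega/G$, so none of them is among these tasks. By uniqueness of base-3 representation, the ballast is accompanied by exactly one version of each congruence task $i\ge1$ and nothing else. The other processor holds the victim and $\mathcal H_c$ for some $c$.

For every $c$, the ballast's processor is RM-schedulable. Its congruence jobs are released at multiples of $G$ and finish within $\Omega Q<G$ time units. They therefore use exactly $Q(\Omega-1)=T^*-C^*$ units of each ballast window.

So a valid partition exists exactly when some $c$ is good. By Section 6.3, this remains true with free priorities. For $m>2$, add $m-2$ tasks $(1,1,1,0)$. ∎

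## 7. Removing offsets

**Lemma 10.** Given positive integers $T_1,\dots,T_N,K_0$ and a rational $\delta>0$, one can compute in polynomial time a positive multiple $K$ of $K_0$ and pairwise coprime integers $T_i'$ with $KT_i<T_i'\le K(T_i+\delta)$.

*Proof.* The numbers $b_i=1+i\,N!\,T_{\max}$ are pairwise coprime and exceed $T_{\max}$. Hence $\Delta_{ij}=T_jb_i-T_ib_j\ne0$ for $i\ne j$. Take $K\ge b_N/\delta$ divisible by $K_0$ and all $\Delta_{ij}$, and put $T_i'=KT_i+b_i$.

A prime dividing $T_i'$ and $T_j'$ divides $T_jT_i'-T_iT_j'=\Delta_{ij}$. It then divides $K$, and hence both $b_i$ and $b_j$, which is impossible. ∎

By the Chinese remainder theorem, synchronous tasks with periods $T'_i$ attain any prescribed integer phases at some time $\xi$. We can compute such a $\xi$ above any given bound in polynomial time.

### 7.1 Proof of Theorem 1(b)

Take the instance of Lemma 6. Apply Lemma 10 to $Q,P_1,\dots,P_N$ with $K_0=16N$ and $\delta=1/(16R)$, obtaining $K$ and $Q',P_1',\dots,P_N'$.

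Use the background task $(Q'-1,\,Q'-1,\,Q',\,0)$ and the absorber tasks $(\theta_h,\,(\ell_h-\frac12)K,\,P_h',\,0)$. The holes are now the slots congruent to $-1$ modulo $Q'$.

Let cell $p$ correspond to the interval of length $K$ starting at time $\xi+(p-p_0)K$. Choose $\xi\ge Q'$ so that

- a hole starts at the midpoint of the first marked cell of $\mathcal R$, and
- absorber task $h$ has a release at $\xi+(o_h+\frac14)K$, for every $h$.

Over $R$ periods in either direction, releases and holes drift by at most $K/16$ from their unperturbed positions. In this range each hole stays within $K/16$ of the midpoint of its cell. Each window covers its absorber except for a margin between $3K/16$ and $5K/16$ at each end.

Put $D=\xi+RK$. It follows that no absorber window crosses $\xi$ or $D$. The holes and absorber jobs in $[\xi,D)$ correspond to the marks and absorbers in $\mathcal R$, with the same containments.

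Let $\mu_0$ be the number of holes in $[0,\xi)$, and let $W_0$ be the work of the absorber jobs there. Add two synchronous tasks with period $DQ'\prod_hP_h'$:

- a *prefix* task with execution time $\mu_0$ and deadline $\xi$;
- a *test* task with execution time $D+\mu-W-W_0$ and deadline $D$.

The latter execution time lies in $[1,D]$, because $\mu\le W$ and $W+W_0\le2ND/K<D$.

The work due in $[0,D)$ again exactly fills the capacity left by the background task. So in a feasible schedule an absorber job runs in every hole of $[\xi,D)$, which gives an assignment.

Conversely, suppose an assignment is given. Run the prefix job in the holes before $\xi$, and run each absorber job in its assigned holes. A job of family $h$ does its remaining work in non-hole slots congruent to $h$ modulo $N$. Its window has at least $2\ell_h$ slots in this class and at most $\ell_h$ holes, so there is room.

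The test job runs in all slots of $[0,D)$ except the $W+W_0-\mu$ non-hole slots used by absorber jobs. Repeating with the test period gives a feasible schedule. Further processors are handled as before. ∎

### 7.2 Proof of Theorem 3(b)

We use the notation of Section 6. Parameters may be rational here. At the end, multiply all of them by a common denominator.

Let $V$ be twice the total execution time of the digit tasks and all versions of the congruence tasks. Put

$$\zeta=2^{-\nu-1},\qquad k_1=V/\zeta,\qquad X=t_{k_1}+2V+2 .$$

Apply Lemma 10 to the periods of these tasks with $\delta=1/(8X)$. Replace each task by a synchronous implicit-deadline task with period $\tilde T_i=T_i'/K$ and the same utilization $U_i$. This turns $\mathcal H_c$ into a set $\tilde{\mathcal H}_c$.

Choose a large $\xi\ge2V$, specified below, with $\xi+O_i\in\tilde T_i\mathbb Z$ for every task. Let $\tilde n_i$ and $\tilde\psi_c$ be the functions of (F3) for the new periods and the old offsets. The synchronous system $\tilde{\mathcal H}_c$ then has (F3)-function $\rho\xi+\tilde\psi_c(s)$ at time $\xi+s$.

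**Effect of the perturbation.** Put $J_c(k)=\max_{s\le t_k}\tilde\psi_c(s)$. Both $\psi_c(s)$ and $\tilde\psi_c(s)$ lie in $[\rho s-V,\rho s]$. So their maxima over $s\le t_k$ are attained in $[t_k-2V,t_k]$ and differ by at most $V$. In particular, by (F3),

$$\tilde{\mathcal H}_c\ \text{ leaves }\ \rho\xi+J_c(k)\ \text{ idle time in }[0,\xi+t_k]. \tag{4}$$

For $s\in[-2V,t_{k_1}]$, the ceilings defining $n_i(s)$ and $\tilde n_i(s)$ have absolute value at most $X$. The perturbation moves a release with such an index by at most $1/8$. Hence $\tilde n_i(s-\frac18)\le n_i(s)+\frac18$, which gives $\tilde\psi_c(s-\frac18)\ge\psi_c(s)-\frac14$. The same holds with the two systems exchanged. By Lemma 9,

$$\big|J_c(k)-(M+kC-d_c(k))\big|\le\begin{cases}1/4&\text{if }k\le k_1,\\ V&\text{for all }k.\end{cases} \tag{5}$$

**The remaining tasks.** Give the victim execution time $C'=C-\zeta$, period $T$, deadline $D=\xi+t_0$ and offset 0. Its job $k$ is then due at time $\xi+t_k$. Add a synchronous *delay* task with

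$$C_{\rm d}=\rho\xi+M-C'-\tfrac14,\qquad D_{\rm d}=D-1,\qquad T_{\rm d}>\max\{D,\ (C_{\rm d}+C+V)T/\zeta\}.$$

Take $\xi$ so large that $C_{\rm d}>0.6D$ and that $D$ exceeds $100T^*$ and every $100\tilde T_i$. Polynomially many bits suffice, because $\rho>2/3$. The DM order is $\tilde{\mathcal H}_c$, then the delay task, then the victim.

Together, $\tilde{\mathcal H}_c$ and the victim have utilization $1-\zeta/T$. By the choice of $T_{\rm d}$, the total utilization is below 1 and the work released in $[0,T_{\rm d})$ is less than $T_{\rm d}$. So the initial busy period contains only one delay job.

By (4), the idle time of $\tilde{\mathcal H}_c$ before $\xi+t_k$ is at least $C_{\rm d}+(k+1)C'$ exactly when

$$J_c(k)\ge M+kC-k\zeta-\tfrac14 . \tag{6}$$

*Suppose $c$ is good.* Then (5) gives (6) for every $k$, using $k\zeta>V$ for $k>k_1$. During the initial busy period, all time left by $\tilde{\mathcal H}_c$ goes to the delay job and then to the victim's jobs in order. So every victim job released in that period meets its deadline. The delay job meets its deadline by the case $k=0$, since $C'\ge1$. The tasks of $\tilde{\mathcal H}_c$ meet theirs by (F1). By (F2), the system is schedulable.

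*Suppose $c$ is not good.* Then $d_c(k)\ge1$ for some $k<2^\nu$. For this $k$, (5) gives $J_c(k)\le M+kC-\frac34$, while $k\zeta<\frac12$. So (6) fails, and victim job $k$ misses its deadline under synchronous release.

No other priority order helps. A task of $\tilde{\mathcal H}_c$ cannot be last, since the delay job is longer than its deadline. The delay task cannot be last, since it would receive at most $\zeta D/T<C_{\rm d}$ units by time $D$. With the victim last, the order of the others does not affect it.

Taking $r=0$ proves $\Pi_2^p$-hardness.

**Partitioning.** Include both perturbed versions of each congruence task $i\ge1$. Add the ballast of Section 6.4, now with deadline $2T^*$. The total utilization lies in $(2-1/G,\,2)$.

The ballast cannot share a processor with the delay task. Their work due by time $D$ would exceed $0.6D+\frac23(D-2T^*)>D$.

The ballast's companions have total utilization in $\big(\frac{\Omega-2}G,\frac{\Omega-1}G\big]$. As before, they must be congruence tasks. Their utilizations are multiples of $1/G$, so they are exactly one version of each task $i\ge1$. The other processor therefore holds the system just analysed, for some $c$.

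The ballast's processor is always DM-schedulable. Its congruence tasks meet their deadlines by (F1). Their execution times sum to at most $2\Omega Q\le C^*$, so they leave at least $(k+1)C^*$ idle time in $[0,(k+2)T^*]$. Thus every ballast job in the initial busy period meets its deadline, and (F2) applies.

A valid partition therefore exists exactly when some $c$ is good. Further processors are handled as before. ∎

## 8. Remaining questions

Our reductions use exponentially large numbers and say nothing about unary input. Theorems 1 and 2 concern periodic releases. Feasibility and global schedulability of sporadic tasks on several processors [BM12] are not settled here.
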